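\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ind}{ind}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\e{\varepsilon}

\begin{document}
\title[Integrability of invariants of wave fronts]
{A short proof of the integrability theorem for Arnold-type invariants
of wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Tchernov found all the obstructions to generalizing the invariants
$J^+$, $J^-$, and $\St'$ to wave fronts on an arbitrary surface. We give
a short proof of his Main Integrability Theorem, for all three invariants
and all surfaces. We express the change of an invariant along a loop of
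fronts as a weighted intersection number of two or three displaced copies
of the front. This number makes sense for families of curves that are not
Legendrian or even immersed. As a result the proof needs neither the
codimension two strata of the discriminant nor the $h$-principle.
\end{abstract}

\maketitle

Surfaces are smooth and connected, but may be noncompact or
nonorientable. Generic families of fronts avoid the boundary of a
surface, so if there is a boundary we delete it.

\section{Introduction}
A wave front moving generically on a surface $F$ changes its shape in
four ways: two branches touch, three branches meet, a cusp crosses a
branch, or a pair of cusps is born or dies. For $F=\R^2$ the signed
numbers of these events are recorded by the invariants $J^\pm$ of
V.~Arnold~\cite{Arnoldbook,Arnoldfronts} and by the invariant $\St'$ of
F.~Aicardi~\cite{Aicardi} and M.~Polyak~\cite{Polyak}.

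On a general surface an event cuts the front into loops, and one can ask
for an invariant whose jump is a prescribed function $\psi$ of their
homotopy classes. For immersed curves this problem was solved by
V.~Tchernov~\cite{Tcurves} and A.~Inshakov~\cite{Inshakov}. For fronts it
was solved by Tchernov~\cite{Tfronts}: the invariant exists if and only
if the jumps add up to zero along at most two explicit loops in the space
of fronts (Theorem~\ref{main} below).

The proof in~\cite{Tfronts}, the only one known to us, has three parts.
First, the total jump along a loop is shown to be a homotopy invariant,
by inspecting the bifurcation diagrams in Arnold's list of eight
codimension two singularities. Second, it is shown to depend only on the
{\em trace\/} of the loop, which is the path of one marked contact
element in $ST^*F$. This part uses Gromov's parametric $h$-principle,
Hansen's theorem on free loop spaces, and a study of an auxiliary loop
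that slides cusps around the front. Third, the possible traces are
examined.

We replace the first two parts by one intersection argument. For $J^+$ we
intersect the Legendrian curve with a transverse push-off of it, and for
$J^-$ with the curve of opposite contact elements. For $\St'$ we count
the common points of three equidistants of the front. A triple point
gives six of them and a cusp crossing gives three, which explains the
coefficient $\frac12$ in the definition of $\St'$. These copies can be
formed for any curve in $ST^*F$. A loop with trivial trace bounds a disc
of such curves, because $\pi_2(ST^*F)=0$. Its intersection points are
then the boundary of a compact oriented $1$-manifold, so the total jump
is zero.

The third part (Lemma~\ref{power} and its use) is a condensed form of
Tchernov's own argument. The intersection argument also has predecessors.
Arnold~\cite{Arnoldfronts} related $J^+$ to the self-linking number of a
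Legendrian knot. Intersections labelled by loops were applied to knots in
$3$-manifolds by P.~Kirk and C.~Livingston~\cite{KL} and by
R.~Schneiderman~\cite{Sch}. V.~Chernov (Tchernov) and
Yu.~Rudyak~\cite{CR} defined linking invariants by means of bordism.
Counting the common points of three different plane curves under a
homotopy underlies the invariants of R.~Fenn and P.~Taylor~\cite{FT} and
of V.~Vassiliev~\cite{Vas}. We have not seen this count applied to the
equidistants of a front.

The $h$-principle also yields other results of~\cite{Tfronts}, such as
the homotopy groups of the space of fronts and the criterion for
arbitrary functions on the strata. We do not reprove those.

\section{Fronts on surfaces}
\subsection{Basic facts and definitions}\label{basic}
Let $M=ST^*F$ be the manifold of cooriented tangent lines of $F$. We
write $\xi\mapsto-\xi$ for the reversal of the coorientation. A chart
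$(x,y)$ on $F$ gives charts $(x,m,y)$ on $M$, where $m$ is the slope of
the line. The contact planes are the kernels of $\alpha=dy-m\,dx$, and
they are naturally cooriented. Multiplying $\alpha$ by a function
multiplies $\alpha\wedge d\alpha=dx\wedge dm\wedge dy$ by its square.
Hence the charts $(x,m,y)$ orient $M$, even if $F$ is nonorientable.
Since $M$ is covered by $\R^2\times S^1$ or by $ST^*S^2=\R P^3$, we have
$\pi_2(M)=0$.

A {\em front\/} $L$ is the cooriented projection to $F$ of a Legendrian
immersion $l:S^1=\R/\Z\to M$. It is called {\em orientation-preserving\/}
or {\em orientation-reversing\/} according to its type as a loop in $F$.
It is {\em generic\/} if all its singularities are transversal double
points or semicubical cusps.

From singularity theory we need only the standard description of generic
paths; see~\cite{Arnoldfronts}, and~\cite{Arnoldevol,AGV} for the normal
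forms at singular points.

\begin{thm}[Arnold]\label{models}
A path of fronts with generic ends can be perturbed, keeping the ends
fixed, to a smooth path $L_u$ of the following kind, called {\em
generic}. The front $L_u$ is generic except at finitely many moments, and
at each of these it has one nongeneric point. Near this point the
branches have one of the forms
\begin{align*}
K&:\ (p_1,0),\quad (p_2,\,p_2^2-\kappa u)
 &&\text{(self-tangency)},\\
T&:\ (p_1,0),\quad (u-p_2,\,p_2),\quad (0,-p_3)
 &&\text{(triple point)},\\
\Pi&:\ (p^2,p^3),\quad (h(u,p'),\,p')
 &&\text{(cusp crossing)},\\
\Lambda&:\ (4p^3-2\kappa up,\ 3p^4-\kappa up^2)
 &&\text{(birth or death of cusps)}.
\end{align*}
Here $\kappa=\pm1$, $h(0,0)=0$, and $h_u(0,0)\ne0$. The local time $u$
increases along the path. The coordinates on $F$ and the parameters on
the branches depend smoothly on $u$, and the parameters need not agree
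with the orientation of $S^1$.
\end{thm}

We call these four events {\em crossings}. In $K$ the number of double
points changes by $2\kappa$, and in $\Lambda$ the number of cusps changes
by $2\kappa$. In $T$ the branches can be numbered in any order. A
self-tangency has type $K^+$ (dangerous) if the coorientations of the two
branches agree, and type $K^-$ (safe) otherwise.

\subsection{Signs and classes of crossings}
We follow the conventions of~\cite{Tfronts}.

\begin{defin}[of the sign]\label{sign}
The sign of a $K$-crossing is $\kappa$ if the velocities of the two
branches point the same way, and $-\kappa$ otherwise.

At a $T$-crossing the order in which the front visits the three branches
orients the boundary of the newborn triangle. The sign is $(-1)^q$, where
$q$ is the number of sides on which this orientation agrees with that of
the front.

At a $\Pi$-crossing replace the cusp by the small loop
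$(p^2,p^3-\rho^2p)$, $\rho>0$. The other branch passes through the double
point of this loop, and we take the sign of that $T$-crossing.
\end{defin}

(In~\cite{Tfronts} the inserted shape is a figure eight with a cusp, so
that the curve remains a front. The sign is the same: with either
description, a branch sweeping across a swallowtail meets the two cusps
with one sign and the double point with the other.)

\begin{defin}[of the class]\label{class}
Suppose that a closed curve in a manifold $X$ sends $k$ distinct points
of $S^1$ to one point. They cut the curve into $k$ consecutive loops. The
resulting $k$-tuple of elements of $\pi_1(X)$, up to simultaneous
conjugation and cyclic permutation, is called a {\em class}. A class is
also defined if the $k$ images are only joined to one point by given
paths: we use the paths to close up the $k$ arcs.

The class of a $K^+$-crossing is obtained from the curve $l$ in $M$, that
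of a $K^-$-crossing from its image in $M/\pm$, and that of a $T$-crossing
from $L$ in $F$. A $\Pi$-crossing has the class of the $T$-crossing used
to define its sign.
\end{defin}

\section{Conditions for the integrability of functions}
\subsection{The obstructions}
Fix one of the symbols $J^+$, $J^-$, $\St'$ and an integer-valued
function $\psi$ on the classes of $K^+$-, $K^-$-, or $T$-crossings
respectively. Extend $\psi$ by zero to the classes not realized by
crossings. For a generic path $\gamma$ and a type $S$ of crossing, let
$N_S(\gamma)$ be the sum of $(\text{sign})\cdot\psi(\text{class})$ over
the $S$-crossings of $\gamma$. The {\em change along\/} $\gamma$ is
\[
\Delta(\gamma)=N_{K^\pm}(\gamma)\ \text{ for }J^\pm,\qquad
\Delta(\gamma)=N_T(\gamma)+\tfrac12N_\Pi(\gamma)\ \text{ for }\St'.
\]
It is additive under composition of paths and changes sign under
reversal.

Let $\mathcal C$ be a component of the space of fronts and
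$L\in\mathcal C$ a generic front. We call $\psi$ {\em integrable in\/}
$\mathcal C$ if there is a function on the generic fronts of $\mathcal C$
whose increment along every generic path $\gamma$ is $\Delta(\gamma)$.
Such a function is the invariant $\overline{J^+}$, $\overline{J^-}$, or
$\overline{\St'}$ of~\cite{Tfronts}. Joining each generic front to $L$ by
a generic path, we see that it is unique up to an additive constant, and
that it exists if and only if $\Delta$ vanishes on all generic loops
based at $L$.

For orientation-preserving $L$ there are two distinguished loops. We
perturb them, if necessary, to make them generic.

\begin{emf}\label{gamma1}{\em Loop $\gamma_1$.\/}
Create two opposite small kinks on $L$. Carry one of them once around the
front, moving only the points near that kink. Then remove the two kinks
by reversing the first step.
\end{emf}

\begin{emf}\label{gamma2}{\em Loop $\gamma_2$.\/}
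This loop is defined when $F$ is the Klein bottle, the quotient of $\R^2$
by the group generated by $c(x,y)=(x,y+1)$ and $d(x,y)=(x+1,-y)$. Lift
$L$ to the torus $\R^2/\langle c,d^2\rangle$, translate the lift by
$(0,u)$, $0\le u\le1$, and project back to $F$.
\end{emf}

\subsection{Main Integrability Theorem}

\begin{thm}[Tchernov~\cite{Tfronts}]\label{main}
For each of $J^+$, $J^-$, and $\St'$, for every surface $F$, and for all
$\psi$, $\mathcal C$, and $L$ as above, the following statements hold.
\begin{description}
\item[\textrm{I}] If $L$ is orientation-reversing, then $\psi$ is
integrable in $\mathcal C$.
\item[\textrm{II}] If $L$ is orientation-preserving and $F$ is not the
Klein bottle, then $\psi$ is integrable in $\mathcal C$ if and only if
$\Delta(\gamma_1)=0$.
\item[\textrm{III}] If $L$ is orientation-preserving and $F$ is the Klein
bottle, then $\psi$ is integrable in $\mathcal C$ if and only if
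$\Delta(\gamma_1)=\Delta(\gamma_2)=0$.
\end{description}
\end{thm}

The proof occupies Section~\ref{pfmain}.

\begin{rem}
The only operations performed on the values of $\psi$ are addition,
subtraction, and division by nonzero integers. So the proof also covers
the version, noted in~\cite{Tfronts}, with values in a torsion free
Abelian group.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{pfmain}
\subsection{Reduction to two lemmas}
The conditions are clearly necessary. To prove that they are sufficient,
we associate with a loop $\gamma=\{L_u\}$ based at $L$ its {\em trace\/}
$t(\gamma)\in\pi_1(M,l(0))$, the homotopy class of $u\mapsto l_u(0)$. Let
$\tau(\gamma)$ and $\lambda$ be the images of $t(\gamma)$ and $[l]$ in
$G=\pi_1(F,L(0))$. Since $(u,s)\mapsto l_u(s)$ is a mapping of a torus,
$t(\gamma)$ commutes with $[l]$, and $\tau(\gamma)$ commutes with
$\lambda$.

Call $g\in G$ {\em neutral\/} if $g=\tau(\beta)$ for some generic loop
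$\beta$ with $\Delta(\beta)=0$. The neutral elements form a subgroup.

\begin{lem}\label{key}
If $\gamma$ is a generic loop and $t(\gamma)=1$, then $\Delta(\gamma)=0$
for every $\psi$.
\end{lem}

\begin{lem}\label{power}
Suppose that $\Delta(\gamma_2)=0$ whenever $\gamma_2$ is defined. Then
every $g\in G$ commuting with $\lambda$ has a neutral power $g^N$ with
$N>0$.
\end{lem}

The kernel of $\pi_1(M)\to G$ is generated by the class $f$ of the fiber.
Conjugation by an element of $\pi_1(M)$ fixes $f$ if the element projects
to an orientation-preserving loop, and inverts $f$ otherwise. While the
kink in~\ref{gamma1} travels around the front, the marked point stays in
a small disc and runs through the kink once, so its contact element makes
one full turn. Thus $t(\gamma_1)=f^{\pm1}$.

Assume the conditions of the theorem, and let $\gamma$ be a generic loop
based at $L$. By Lemma~\ref{power}, $\tau(\gamma)^N=\tau(\beta)$ with
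$N>0$ and $\Delta(\beta)=0$. The loop $\gamma'=\gamma^N\beta^{-1}$ has
$\Delta(\gamma')=N\Delta(\gamma)$ and $t(\gamma')=f^n$ for some $n$.

If $L$ is orientation-preserving, then $\gamma'\gamma_1^{\mp n}$ has
trivial trace, and Lemma~\ref{key} gives
$\Delta(\gamma')=\pm n\Delta(\gamma_1)=0$. If $L$ is
orientation-reversing, then $[l]$ both commutes with $f^n$ and inverts
it. So $(\gamma')^2$ has trivial trace, and Lemma~\ref{key} gives
$2\Delta(\gamma')=0$. In both cases $\Delta(\gamma)=0$, and the theorem
follows from the two lemmas. \qed

\subsection{Constructions needed for the proof of Lemma~\ref{key}}

\begin{emf}\label{fill}{\em Filling the loop.\/}
Parameterize $\gamma$ by the boundary of a disc $D$, and regard it as the
mapping $\p D\times S^1\to M$, $(u,s)\mapsto l_u(s)$. As $t(\gamma)=1$,
this mapping extends over $D\times\{0\}$. What remains of $D\times S^1$
is a $3$-cell, and $\pi_2(M)=0$. So the mapping extends over
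$D\times S^1$. Fix a smooth extension. We keep the notation $l_u$ for its
curves and $L_u$ for their projections to $F$. For $u\notin\p D$ they are
arbitrary smooth closed curves.
\end{emf}

\begin{emf}\label{index}{\em Coincidences and their indices.\/}
Let $(k,X)$ be $(2,M)$ or $(3,F)$. Consider smooth mappings
$A_1,\dots,A_k:D\times S^1\to X$ such that
\begin{equation}\label{apart}
A_i(u,s)\ne A_j(u,s)\quad\text{for all }u,\ s,\text{ and }i\ne j.
\end{equation}
A {\em coincidence\/} is a point $(u,s_1,\dots,s_k)$ with
$A_1(u,s_1)=\dots=A_k(u,s_k)$. The coincidences form a compact set $W$.
By~\eqref{apart} it lies in $D\times Q_k$, where $Q_k$ is the space of
ordered $k$-tuples of distinct points of $S^1$. Thus $W$ is the preimage
of the diagonal $\{(z,\dots,z)\}$ under
\[
A:D\times Q_k\to X^k,\qquad
A(u,s_1,\dots,s_k)=\bigl(A_1(u,s_1),\dots,A_k(u,s_k)\bigr).
\]
In both cases the diagonal has codimension $k+1$.

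Orient $\p D\times Q_2$ by $du\wedge ds_1\wedge ds_2$. Orient
$\p D\times Q_3$ by $\pm du\wedge ds_1\wedge ds_2\wedge ds_3$, with the
plus sign exactly when $s_1,s_2,s_3$ are in cyclic order. Coorient the
diagonal by the equations $z_2-z_1=\dots=z_k-z_1=0$, written in a
positive chart of $M$ or in any chart of $F$. (A change of chart of $F$
acts on this coorientation by the square of its Jacobian.)

Let $W_\p$ be the part of $W$ over $\p D$. The {\em index\/} $\ind Y$ of
an open and closed subset $Y\subset W_\p$ is the intersection number of
the diagonal with the restriction of $A$ to a small neighborhood of $Y$
in $\p D\times Q_k$. It is additive in $Y$, and it can be calculated in
coordinates that depend on $u$. For a transversal coincidence it is the
sign of the Jacobian of $(A_2-A_1,\dots,A_k-A_1)$ with respect to the
orientation above. It has the following symmetries.

a) Renumbering the $A_i$ preserves the index. Indeed, for $k=2$ a
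transposition reverses both the orientation and the coorientation, and
for $k=3$ it preserves both.

b) For $k=3$, reversing $S^1$ preserves the index, since it reverses both
$ds_1\wedge ds_2\wedge ds_3$ and the cyclic order.

c) Reversing the time $u$ changes the sign of the index.
\end{emf}

\begin{prop}\label{boundary}
For every locally constant function $w:W\to\Z$, called a {\em weight},
the number
$I=\sum_{n\in\Z}n\cdot\ind\bigl(W_\p\cap w^{-1}(n)\bigr)$ is zero.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{boundary}.\/}
The set $w^{-1}(n)$ is compact and open in $W$. Take a relatively compact
open neighborhood $U$ of it in $D\times Q_k$ whose closure contains no
other points of $W$. Perturb $A$ so that it and its restriction to
$\p D\times Q_k$ are transverse to the diagonal. If the perturbation is
small, the preimage of the diagonal misses $\overline U\setminus U$. Its
part in $U$ is then a compact oriented $1$-manifold with boundary over
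$\p D$. The signed number of its boundary points is zero, and up to an
overall sign this number is $\ind(W_\p\cap w^{-1}(n))$. \qed
\end{emf}

It remains to choose the $A_i$ and $w$ so that $I$ is a nonzero multiple
of $\Delta(\gamma)$. The weight will always be the value of $\psi$ on the
class defined by a curve, points, and paths that depend continuously on
the coincidence. Such a weight is locally constant, because close
mappings of a finite graph to a manifold are homotopic.

\subsection{Proof of Lemma~\ref{key} for $J^\pm$}

\begin{emf}\label{tangency}{\em The sign of a self-tangency.\/}
In the coordinates $(x,m,y)$ the branches of the model $K$ lift to
$(p_1,0,0)$ and $(p_2,2p_2,p_2^2-\kappa u)$. For their difference we have
at the origin
\[
d(p_2-p_1)\wedge d(2p_2)\wedge d(p_2^2-\kappa u)
=2\kappa\,du\wedge dp_1\wedge dp_2 .
\]
Let $\sigma_i$ be the sign of $dp_i/ds$. The two moving lifts meet
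transversally with index $\kappa\sigma_1\sigma_2$, which is the sign of
the crossing.
\end{emf}

\begin{emf}{\em Case of $J^-$.\/}
Put $A_1(u,s)=l_u(s)$ and $A_2(u,s)=-l_u(s)$. Let $w$ be the value of
$\psi$ on the class of the image of $l_u$ in $M/\pm$, cut at $s_1$ and
$s_2$. The coincidences over $\p D$ are exactly the $K^-$-crossings, each
taken with the two orderings of its branches. By~\ref{tangency},
$I=2\Delta(\gamma)$. Proposition~\ref{boundary} gives $\Delta(\gamma)=0$.
\end{emf}

\begin{emf}{\em Case of $J^+$.\/}
Let $\Phi_a$ be the local flow of a vector field on $M$ transverse to the
contact planes. Put $A_1(u,s)=l_u(s)$ and $A_2(u,s)=\Phi_\e(l_u(s))$. By
compactness, for small $\e>0$ these mappings are defined and
satisfy~\eqref{apart}. At a coincidence a segment of a flow line joins
$l_u(s_2)$ to $l_u(s_1)$. This defines a class, and $w$ is the value of
$\psi$ on it.

For $u\in\p D$ the curve $l_u$ is a Legendrian immersion. Hence over
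$\p D$ the mapping $(u,s,a)\mapsto(u,\Phi_a(l_u(s)))$ is an immersion
along $a=0$, and so it is locally injective there. Therefore any limit of
points of $W_\p$ as $\e\to0$ has $s_1\ne s_2$. It also has
$l_u(s_1)=l_u(s_2)$, so it is a $K^+$-crossing with ordered branches.
By~\ref{tangency} and the implicit function theorem, for small $\e$ there
is exactly one coincidence near each such point, and its index and class
are the sign and class of the crossing. Again $0=I=2\Delta(\gamma)$. \qed
\end{emf}

\subsection{Proof of Lemma~\ref{key} for $\St'$}

\begin{emf}{\em Three equidistants.\/}
Choose, smoothly in $(u,s)\in D\times S^1$, a Riemannian metric $g_u$ on
$F$ and a vector $V(u,s)$ at $L_u(s)$ in the positive open half-plane of
the contact element $l_u(s)$. Both choices range over convex sets. Using
partitions of unity, we can therefore arrange that, over $\p D$,
$g_u=dx^2+dy^2$ and $V=\pm\p_y$ near the point $u=p=0$ of every $\Pi$-
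and $\Lambda$-crossing. For small $|a|$ put
\[
E_u(s,a)=\exp^{g_u}_{L_u(s)}\bigl(aV(u,s)\bigr).
\]
Near those points $E_u(\,\cdot\,,a)$ is just the singular branch
translated by $(0,\pm a)$.

Put $A_i(u,s)=E_u(s,a_i)$, where $(a_1,a_2,a_3)=(-\e,0,\e)$. Since
$V\ne0$, condition~\eqref{apart} holds for small $\e>0$. At a coincidence
the geodesics $a\mapsto E_u(s_i,a)$ join the three points $L_u(s_i)$ to
one point. This defines a class, and $w$ is the value of $\psi$ on it.
\end{emf}

\begin{prop}\label{limits}
Any limit $(u,s_1,s_2,s_3)$ of points of $W_\p$ as $\e\to0$ is of one of
the following kinds:

1) the $s_i$ are the three preimages of the point of a $T$-crossing;

2) two of the $s_i$ are at the cusp of a $\Pi$-crossing, and the third is
at the point of the other branch that meets the cusp;

3) all the $s_i$ are at the singular point of a $\Lambda$-crossing.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{limits}.\/}
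Fix $(u_0,s_0)\in\p D\times S^1$ and a chart $(x,y)$ in which
$V(u_0,s_0)=\p_y$. Near $(u_0,s_0,0)$ we can use the $y$-coordinate of
$E_u(s,a)$ as a variable in place of $a$. Then $E_u$ takes the form
$(s,y)\mapsto(x(u,s,y),y)$.

If $s_0$ is a regular point of $L_{u_0}$, then at our point $x_s$ is the
$x$-component of $L_{u_0}'(s_0)$. If $s_0$ is a cusp, then $x_{ss}$ is
the $x$-component of $L_{u_0}''(s_0)$. In each case this vector spans the
contact element, which is transverse to $V$, so the component is nonzero.
By Rolle's theorem, in a neighborhood of $(u_0,s_0,0)$ every $E_u$ is
injective in the first case and at most two-to-one in the second.

The limit satisfies $L_u(s_1)=L_u(s_2)=L_u(s_3)$, and before passing to
the limit the $a_i$ are distinct. Hence two of the $s_i$ can merge only
at a singular point of $L_u$, and all three can merge only at a singular
point which is not a cusp. Theorem~\ref{models} leaves only the three
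listed possibilities. \qed
\end{emf}

There are finitely many such limit points. We take $\e$ small and find
the contribution to $I$ of the coincidences near each of them.

\begin{emf}\label{triple}{\em A $T$-crossing is counted six times.\/}
Number the branches of the model $T$ in the order in which the front
visits them, and let $\sigma_i$ be the sign of $dp_i/ds$. Subtracting the
first branch from the second and the third, we get
\[
d(u-p_2-p_1)\wedge dp_2\wedge d(-p_1)\wedge d(-p_3)
=-du\wedge dp_1\wedge dp_2\wedge dp_3 .
\]
So the three moving branches meet transversally with index
$-\sigma_1\sigma_2\sigma_3$. The newborn triangle is oriented as
$(0,0)\to(u,0)\to(0,u)\to(0,0)$, which is the direction of increasing
$p_i$ on each side. Hence $q$ is the number of positive $\sigma_i$, and
the index equals $(-1)^q$, the sign of the crossing.

There are six ways to assign $A_1,A_2,A_3$ to the branches. By the
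implicit function theorem and~\ref{index}.a, each gives one coincidence,
whose index and class are the sign and class of the crossing. The
$T$-crossings contribute $6N_T(\gamma)$.
\end{emf}

\begin{emf}{\em A $\Pi$-crossing is counted three times.\/}
There are three ways to choose the two of the $A_i$ that are assigned to
the cusp. Fix one. After renumbering, these two are
\[
A_1=(p_1^2,\,p_1^3+b_1),\qquad A_2=(p_2^2,\,p_2^3+b_2),
\qquad -\e\le b_1<b_2\le\e .
\]
The equation $A_1=A_2$ has the single solution $p_1=\rho$, $p_2=-\rho$,
where $2\rho^3=b_2-b_1$. The common point does not depend on $u$ and
tends to the origin as $\e\to0$. On the other branch, $A_3$ is a
$C^1$-small perturbation of the local diffeomorphism
$(u,p')\mapsto(h(u,p'),p')$. So it passes through this point exactly
once, and we get exactly one coincidence.

Since $A_2-A_1$ depends only on $p_1$ and $p_2$, the Jacobian matrix is
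block triangular. Up to a universal sign, its determinant in the model
parameters is
\[
\det\Bigl(\frac{\p A_1}{\p p_1},\frac{\p A_2}{\p p_2}\Bigr)\cdot
\det\frac{\p A_3}{\p(u,p')}.
\]
The first factor is $12\rho^3>0$, and the second has the sign of
$h_u(0,0)$.

Compare this with the $T$-crossing obtained by replacing the cusp with
the loop $(p^2,p^3-\rho^2p)$. That crossing also occurs at $p_1=\rho$,
$p_2=-\rho$, so it has the same cyclic order and the same class. The same
formula applies to it, with first factor $8\rho^3>0$ and second factor of
the sign of $h_u(0,0)$. Thus the two indices are equal. By~\ref{triple}
and Definition~\ref{sign} they equal the sign of the $\Pi$-crossing. The
$\Pi$-crossings contribute $3N_\Pi(\gamma)$.
\end{emf}

\begin{emf}{\em The $\Lambda$-crossings cancel.\/}
Choose one small box $|u|,|p_1|,|p_2|,|p_3|\le r$ in the model
coordinates, with the same $r$ for all $\Lambda$-crossings. By
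Proposition~\ref{limits}, for small $\e$ the coincidences in the box lie
near its center, so their set has an index. In the box the three mappings
are
\[
(4p^3-2\kappa up,\ 3p^4-\kappa up^2+b),\qquad b\in\{-\e,0,\e\}.
\]
The coorientation of the front affects only their numbering. The
direction of the parameter $p$ does not matter, by~\ref{index}.b.
Changing $\kappa$ amounts to reversing $u$. Hence, by~\ref{index}.a
and~\ref{index}.c, the index is $\kappa n$ for an integer $n$ that is the
same for all $\Lambda$-crossings.

All these coincidences have the class $(1,1,\lambda)$, because two of the
three loops are small. Their total contribution is therefore
$n\,\psi(1,1,\lambda)\sum\kappa$. But $2\sum\kappa$ is the change in the
number of cusps along the loop $\gamma$, which is zero.
\end{emf}

We conclude that $0=I=6N_T(\gamma)+3N_\Pi(\gamma)=6\Delta(\gamma)$.
Lemma~\ref{key} is proved. \qed

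\subsection{Proof of Lemma~\ref{power}}
A loop consisting of generic fronts has $\Delta=0$. In particular, the
loop $L_u(s)=L(s+u)$ shows that $\lambda$ is neutral. If $G$ is finite
there is nothing to prove. So we assume that $G$ is infinite, and then
the universal covering of $F$ is diffeomorphic to $\R^2$.

\begin{emf}{\em Case of the torus or the Klein bottle.\/}
On the torus every $g\in G$ is neutral, since we can move $L$ by a loop
of translations.

On the Klein bottle the translations by $(2u,0)$, $0\le u\le1$, descend
to a loop of diffeomorphisms. So the central element $d^2$ is neutral.
The element $g^2$ preserves orientation, hence $g^2=c^id^{2j}$ for some
$i,j$. If $L$ is orientation-preserving, then $\tau(\gamma_2)=c^{\pm1}$,
and $c$ is neutral by assumption. If $L$ is orientation-reversing, then
$\lambda c\lambda^{-1}=c^{-1}$, and $i=0$ because $\lambda$ commutes with
$g^2$. In both cases $g^2$ is neutral.
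\end{emf}

\begin{emf}{\em Case of another surface and $\lambda\ne1$.\/}
Here the centralizer of $\lambda$ is cyclic. For noncompact $F$ this
holds because $G$ is free. A closed $F$ is hyperbolic, and the
centralizer acts freely and discretely on the axis of $\lambda$. Hence a
positive power of $g$ is a power of $\lambda$, and so it is neutral.
\end{emf}

\begin{emf}{\em Case of another surface and $\lambda=1$.\/}
Since $g^2$ preserves orientation, there is a closed frame field along a
loop representing it. The exponential mapping turns this field into a
loop of embeddings $e_u$ of a small disc into $F$, whose center traces
$g^2$.

Lift $L$ to a closed front in $\R^2$, shrink it by homotheties centered
at the lift of $L(0)$, and project to $F$. This gives a path $\beta$,
which we perturb to be generic, from $L$ to a generic front $L_*$ in the
image of $e_0$. Follow $\beta$, then the loop of generic fronts
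$e_u\circ e_0^{-1}\circ L_*$, and then $\beta^{-1}$. The resulting loop
has $\Delta=0$ and $\tau=g^2$, so $g^2$ is neutral.
\end{emf}

This proves Lemma~\ref{power}, and with it Theorem~\ref{main}. \qed

\end{document}
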